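\documentclass[12pt]{amsart}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{esint,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\ep}{\varepsilon}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\nm}[3]{\left\| #1 \right\|_{\underline{L}^{#2}(#3)}}
\DeclareMathOperator{\dist}{dist}
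\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The sharp loss in Calder\'on-Zygmund estimates]{The sharp loss in Calder\'on-Zygmund estimates for stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the loss of integrability in quenched gradient $L^p$ estimates for quasilinear elliptic equations whose coefficients have a finite range of dependence. It is a power of a logarithm. The same power gives the optimal stochastic integrability of the constant and its optimal dependence on the size of the solution, which is doubly logarithmic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Informal summary of results}

This paper concerns the integrability of the gradient of a solution of
\begin{equation}\label{e.pde}
-\nabla\cdot \a(\nabla u,x)=\nabla\cdot\f \quad\mbox{in } B_R\subseteq\Rd,
\end{equation}
where $\a$ is Lipschitz and uniformly monotone in its first variable, and is a stationary random field with a unit range of dependence in its second. No smoothness in $x$ is assumed, so we measure gradients through their averages on the unit scale. We write
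\[
\nm{g}{p}{U}:=\Big(\fint_U|g|^p\Big)^{1/p}
\qquad\mbox{and}\qquad
[g](x):=\nm{g}{2}{B_1(x)},
\]
extending $g$ by zero outside its domain.

For linear equations with periodic coefficients, Avellaneda and Lin~\cite{AL1,AL2} showed that the Calder\'on-Zygmund estimate holds uniformly in~$R$. In the random case, Armstrong and Daniel~\cite[Theorem 1.1]{AD} proved for $2<p<q$ that
\begin{equation}\label{e.AD}
\nm{[\nabla u]}{p}{B_{R/2}}\le \Y_R\,M\log^k(2+M),
\end{equation}
where $M:=\nm{\nabla u}{2}{B_R}+\nm{[\f]}{q}{B_R}$, the exponent $k$ is large, and $\E[\exp(\Y_R^s)]\le C$ for a given $s<4/(p+2)$. This falls short of the periodic estimate in three ways: some spatial integrability is lost, the constant is random, and the bound is superlinear in~$M$.

We find the sharp form of all three losses. They are governed by one deterministic exponent $\beta_*<(p-2)/d$. For every $\beta>\beta_*$ we prove the following.
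\begin{itemize}
\item The condition $[\f]\in L^q$ can be relaxed to $[\f]\in L^p\log^\beta L$.
\item The constant $\Y_R$ can be chosen independent of $R$, with $s=p/\beta$. In particular $s=dp/(p-2)$ is always allowed.
\item The factor $\log^k(2+M)$ can be replaced by $\log^{\beta/p}(2+|\log M|)$.
\end{itemize}
We also prove that each statement is false for $0<\beta<\beta_*$. For variational equations in the plane, with ellipticity constants $\Lambda^{-1}$ and $\Lambda$, we find $\beta_*=\frac12(p-2-p/\Lambda)_+$, and our estimates include the endpoint $\beta=\beta_*$ whenever it is positive.

The improvements of~\eqref{e.AD} that we know of concern linear equations. Gloria, Neukamm and Otto~\cite{GNO} and Armstrong, Kuusi and Mourrat~\cite[Chapter 7]{AKM} obtained estimates with $q=p$ in which the gradient is averaged on a random scale instead of the unit scale. Returning to the unit scale by comparing volumes corresponds to the exponent $\beta=(p-2)/2$, which is never optimal for scalar equations. Annealed estimates, in which the loss is moved to the probability space, are due to Duerinckx and Otto~\cite{DO}; see also~\cite{JO,WX}. These works go beyond ours in other directions, such as systems, $p<2$ and boundary estimates. For nonlinear equations with periodic coefficients see~\cite{KS}. To our knowledge the sharp exponent had not been identified even in the linear case. We also give a nonlinear version of the estimate on a random scale, in Theorem~\ref{t.noloss}.

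As in~\cite{AD}, we combine a large-scale Lipschitz estimate with the level set method of Caffarelli and Peral~\cite{CP}. Two new ingredients are needed. The first is to let the averaging scale depend on the level: the set where the gradient exceeds $tM$ is examined on a scale of order $(\log t)^{1/d}$. The second is a Lipschitz estimate whose minimal radius has tails $\exp(-cr^d)$. For nonlinear equations, Armstrong and Smart~\cite{AS} and Armstrong and Mourrat~\cite{AM} obtained $\exp(-r^s)$ for all $s<d$; for linear equations the endpoint appears in~\cite{GNO}, under a logarithmic Sobolev inequality. We give a short proof of the endpoint for nonlinear equations which uses neither correctors nor a homogenized equation.

\subsection{Statement of the main results}

Fix $d\ge2$, $\Lambda>1$ and $p\in(2,\infty)$. Let $\cC$ be either the set of matrices
\[
\cC_\Lambda:=\big\{A\in\R^{d\times d}: |A\xi|\le\Lambda|\xi| \mbox{ and } \xi\cdot A\xi\ge\Lambda^{-1}|\xi|^2 \mbox{ for all }\xi\in\Rd\big\}
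\]
or its subset $\cC_\Lambda^{\rm sym}$ of symmetric matrices. Both are compact and convex. Let $\Omega$ be the set of maps $\a:\Rd\times\Rd\to\Rd$, measurable in $x$ and Lipschitz in $\xi$, such that for every~$x$
\[
\a(0,x)=0\qquad\mbox{and}\qquad D_\xi\a(\xi,x)\in\cC\quad\mbox{for a.e. }\xi .
\]
The choice $\cC=\cC_\Lambda$ gives exactly the class of~\cite{AD}, and $\cC=\cC_\Lambda^{\rm sym}$ gives its variational subclass. For a Borel set $U$, let $\F_U$ be the $\sigma$-algebra generated by the maps $\a\mapsto\int_U\a(\xi,x)\psi(x)\,dx$ with $\xi\in\Rd$ and $\psi\in C_c^\infty(\Rd)$. Put $(T_z\a)(\xi,x):=\a(\xi,x+z)$. The law $\P$ of the coefficients is a probability measure on $(\Omega,\F_{\Rd})$ such that:
\begin{enumerate}
\item[(P1)] $\P$ is invariant under $T_z$ for every $z\in\Zd$;
\item[(P2)] $\F_U$ and $\F_V$ are independent whenever $\dist(U,V)\ge1$.
\end{enumerate}

The critical exponent comes from a deterministic linear problem. For $r\ge1$, set
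\[
\Phi(r):=\sup\fint_{B_r}[\nabla v]^p ,
\]
where the supremum is over all measurable $A:B_{4r}\to\cC$ and all $v\in H^1(B_{4r})$ with $\nabla\cdot A\nabla v=0$ and $\nm{\nabla v}{2}{B_{4r}}\le1$. We call $\beta>0$ \emph{admissible} if
\begin{equation}\label{e.adm}
\sup_{r\ge1}\,r^{-d\beta}\,\Phi(r)<\infty,
\end{equation}
and we let $\beta_*$ be the infimum of the admissible exponents. Every $\beta>\beta_*$ is admissible. Classical results give the following information.

\begin{proposition}\label{p.beta}
With $\alpha(d,\Lambda)\in(0,1)$ the exponent in the De Giorgi-Nash estimate,
\[
\frac1d\Big(p-2-\frac p\Lambda\Big)_+\le\beta_*\le(1-\alpha)\,\frac{p-2}{d}.
\]
If $d=2$ and $\cC=\cC_\Lambda^{\rm sym}$, then the first inequality is an equality, and $\beta_*$ is admissible if it is positive.
\end{proposition}

Thus $(p-2)/d$ is the smallest exponent which is admissible for every $\Lambda$. For $M>0$ we write
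\[
\ell(M):=\log\big(2+|\log M|\big).
\]
In the statements below, $\f\in L^2(B_R;\Rd)$ and $u\in H^1(B_R)$ may depend on $\a$ in any way.

\begin{theorem}[sharp quenched $W^{1,p}$ estimate]\label{t.main}
Let $\beta$ be admissible. There exist $C(d,\Lambda,p,\beta)$ and a random variable $\X\ge1$ with $\E[\exp(\X)]\le C$ such that the following holds whenever $\X<\infty$. For every $R\ge10$, every solution of~\eqref{e.pde} and every positive $M\ge\nm{\nabla u}{2}{B_R}$,
\begin{equation}\label{e.main}
\fint_{B_{R/2}}[\nabla u]^p\le C\fint_{B_R}\big(M+[\f]\big)^p\bigg(\X+\ell(M)+\log\Big(1+\frac{[\f]}M\Big)\bigg)^{\beta}.
\end{equation}
If $\a$ is positively homogeneous in $\xi$, the term $\ell(M)$ may be omitted.
\end{theorem}

\begin{corollary}\label{c.main}
In the setting of Theorem~\ref{t.main}, let $q\in[p,\infty)$ and suppose that $M:=\nm{\nabla u}{2}{B_R}+\nm{[\f]}{q}{B_R}$ is positive. Then, with $C$ depending also on $q$,
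\[
\nm{[\nabla u]}{p}{B_{R/2}}\le
\begin{cases}
C\big(\X+\ell(M)\big)^{\beta/p}M&\mbox{if }q>p,\\[2pt]
C\big(\X+\ell(M)+\log R\big)^{\beta/p}M&\mbox{if }q=p.
\end{cases}
\]
\end{corollary}

The next result shows that the power of $\X$, of $\ell(M)$, and of each logarithm is separately optimal.

\begin{theorem}[optimality]\label{t.opt}
Suppose that $0<\beta<\beta_*$. There is a law on linear coefficient fields, satisfying {\rm(P1)} and {\rm(P2)}, with the following two properties.
\begin{enumerate}
\item[(i)] There are radii $R_n\to\infty$ and, almost surely, solutions $(u_n,\f_n)$ of~\eqref{e.pde} in $B_{R_n}$ such that $\fint_{B_{R_n/2}}[\nabla u_n]^p\to\infty$, while both of the following are bounded:
\begin{gather*}
\fint_{B_{R_n}}(1+[\f_n])^p\log^\beta(2+[\f_n]),\\
(\log R_n)^{\beta/p}\big(\nm{\nabla u_n}{2}{B_{R_n}}+\nm{[\f_n]}{p}{B_{R_n}}\big).
\end{gather*}
\item[(ii)] Let $\Y_R\geq0$ be random variables such that, almost surely, all solutions with $\f=0$ satisfy $\nm{[\nabla u]}{p}{B_{R/2}}\le\Y_R\nm{\nabla u}{2}{B_R}$. Then
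\[
\sup_{R\ge10}\E\big[\exp\big(\Y_R^{p/\beta}\big)\big]=\infty .
\]
\end{enumerate}
There is also a law on $\Omega$, satisfying {\rm(P1)} and {\rm(P2)}, with the following property.
\begin{enumerate}
\item[(iii)] There are radii $R_n\to\infty$ and, almost surely, solutions $(u_n,\f_n)$ in $B_{R_n}$ such that $M_n:=\nm{\nabla u_n}{2}{B_{R_n}}+\sup\,[\f_n]\to\infty$ and
\[
\frac{\nm{[\nabla u_n]}{p}{B_{R_n/2}}}{\ell(M_n)^{\beta/p}M_n}\to\infty .
\]
The same is true with $M_n\to0$ in place of $M_n\to\infty$.
\end{enumerate}
\end{theorem}

By the last assertion, a correction is needed for small solutions as well as for large ones. For general nonlinear equations, \eqref{e.AD} should therefore be read with $M\ge1$.

Finally, there is no loss if the gradient is averaged on a suitable random scale. For a continuous $h:\Rd\to[1,\infty)$, define
\[
[g]_h^*(x):=\sup_{r\ge h(x)}\nm{g}{2}{B_r(x)} .
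\]

\begin{theorem}\label{t.noloss}
There is $C(d,\Lambda,p)$ such that, for every $R\ge10$ and $M>0$, there exists a $\Zd$-stationary, $1$-Lipschitz random field $h\ge1$ with
\[
\P[h(x)>t]\le C(\log R)\exp(-t^d/C)\qquad(x\in\Rd,\ t>0)
\]
and the following property. Almost surely, every solution of~\eqref{e.pde} such that $\nm{\nabla u}{2}{B_R}+\nm{[\f]}{p}{B_R}\le M$ satisfies $\nm{[\nabla u]^*_h}{p}{B_{R/2}}\le CM$.
\end{theorem}

In Section~\ref{s.proof} we deduce Theorems~\ref{t.main} and~\ref{t.noloss} from a deterministic proposition and the Lipschitz estimate. These are proved in Sections~\ref{s.CZ} and~\ref{s.lip}, respectively. Section~\ref{s.opt} contains the proofs of Proposition~\ref{p.beta} and Theorem~\ref{t.opt}.

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

We say that $v\in H^1(U)$ is \emph{$\a$-harmonic} if $\nabla\cdot\a(\nabla v,x)=0$ in $U$. The letters $C,c$ denote positive constants which may change from line to line. Unless otherwise stated, they depend only on $(d,\Lambda,p,\beta)$.

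Two elementary facts will be used often. The first is scaling. For $\lambda>0$, put
\[
\a_\lambda(\xi,x):=\lambda^{-1}\a(\lambda\xi,x).
\]
Then $\a_\lambda\in\Omega$, its law satisfies (P1) and (P2), and $(u/\lambda,\f/\lambda)$ solves~\eqref{e.pde} for $\a_\lambda$ if $(u,\f)$ solves it for $\a$. The second is linearization. Given $u,w\in H^1(U)$, there is a measurable $A:U\to\cC$ such that
\begin{equation}\label{e.lin}
\a(\nabla u,x)-\a(\nabla w,x)=A(x)(\nabla u-\nabla w).
\end{equation}
Indeed, mollifying in $\xi$ and integrating along a segment shows that for each $x$ the compact convex set of such matrices in $\cC$ is nonempty, and we select its element of least Hilbert-Schmidt norm. Thus $\a$-harmonic functions, and differences of two of them, solve linear equations $\nabla\cdot A\nabla v=0$.

For such linear equations we use the Caccioppoli inequality and the following classical estimates, whose constants depend only on $(d,\Lambda)$. By Meyers' theorem~\cite{Me}, there is $q_0>2$ such that
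\begin{equation}\label{e.meyers}
\nm{\nabla v}{q_0}{B_r}\le C\nm{\nabla v}{2}{B_{2r}},\qquad
\nm{\nabla v}{q_0}{B_r}\le C\nm{\nabla g}{q_0}{B_{r}},
\end{equation}
the first for solutions in $B_{2r}$ and the second for solutions in $g+H^1_0(B_r)$. By the De Giorgi-Nash theorem~\cite[Chapter 8]{GT}, there is $\alpha\in(0,1)$ such that solutions in $B_r$ satisfy, for $\rho\le r/2$,
\begin{equation}\label{e.DGN}
\osc_{B_\rho}v\le C\Big(\frac\rho r\Big)^{\alpha}\nm{v}{2}{B_r},\qquad
\nm{\nabla v}{2}{B_\rho}\le C\Big(\frac r\rho\Big)^{1-\alpha}\nm{\nabla v}{2}{B_r}.
\end{equation}

The probabilistic ingredient of Theorem~\ref{t.main} is the following.

\begin{theorem}[endpoint Lipschitz estimate]\label{t.lip}
There exist $C(d,\Lambda)$ and, for each $\lambda>0$, a random variable $\cR_\lambda\ge1$ satisfying
\[
\P[\cR_\lambda>t]\le C\exp(-t^d/C)\qquad(t>0),
\]
such that every $\a$-harmonic function $v$ in a ball $B_R$ with $\nm{\nabla v}{2}{B_R}\le\lambda$ satisfies
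\[
\nm{\nabla v}{2}{B_r}\le C\lambda\qquad\mbox{whenever }\cR_\lambda\le r\le R .
\]
\end{theorem}

Given $C_0\ge1$, we call a point $x$ \emph{$(\lambda,h)$-regular} if, for all $h\le\rho\le r$ and every $\a$-harmonic $v$ in $B_r(x)$,
\[
\nm{\nabla v}{2}{B_r(x)}\le\lambda\quad\implies\quad\nm{\nabla v}{2}{B_\rho(x)}\le C_0\lambda .
\]
This property is preserved when $h$ is increased. The deterministic ingredient is the following.

\begin{proposition}\label{p.CZ}
Let $C_0,C_1,H\ge1$, $R\ge10$, $M>0$ and $\a\in\Omega$. Let $u$ solve~\eqref{e.pde} with $\nm{\nabla u}{2}{B_R}\le M$.
\begin{enumerate}
\item[(a)] Let $\beta$ be admissible. Suppose that, for each $j\in\N$, all points of $B_{R/2}$ outside a set of measure at most $2^{-(p+1)j}|B_R|$ are $\big(2^jM,(H+C_1j)^{1/d}\big)$-regular. Then
\[
\fint_{B_{R/2}}[\nabla u]^p\le C\fint_{B_R}(M+[\f])^p\Big(H+\log\Big(1+\frac{[\f]}M\Big)\Big)^\beta,
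\]
where $C=C(d,\Lambda,p,\beta,C_0,C_1)$.
\item[(b)] Let $h:\Rd\to[1,\infty)$ be $1$-Lipschitz. Suppose that each $x\in B_{R/2}$ is $(2^jM,h(x))$-regular for all $j\in\N$ with $2^j\le R^d$. Then
\[
\fint_{B_{R/2}}\big([\nabla u]^*_h\big)^p\le C(d,\Lambda,p,C_0)\fint_{B_R}(M+[\f])^p .
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main}]
\emph{Step 1.} We locate the regular points. For $z\in\Zd$ and $x\in z+[0,1)^d$, set
\[
r_\lambda(x):=\max\big\{2d,\ \cR_{2^d\lambda}(T_z\a)\big\}.
\]
If $2d\le\rho\le r/4$, then $B_\rho(x)\subseteq B_{2\rho}(z)\subseteq B_{r/2}(z)\subseteq B_r(x)$. For $\rho>r/4$, the implication defining regularity is trivial once $C_0\ge2^d$. By Theorem~\ref{t.lip}, we can therefore fix $C_0(d,\Lambda)$ so that every $x$ is $(\lambda,r_\lambda(x))$-regular. By (P1),
\begin{equation}\label{e.rtail}
\P[r_\lambda(x)>t]\le C\exp(-ct^d).
\end{equation}

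\smallskip
\emph{Step 2.} We define $\X$. Let
\[
\Theta(\lambda,t):=\sup_{R\ge10}\ |B_R|^{-1}\big|\{x\in B_{R/2}:r_\lambda(x)^d>t\}\big| .
\]
Wiener's maximal ergodic inequality~\cite{W} states that, for every random variable $\varphi\ge0$ and $\eta>0$,
\[
\P\Big[\sup_{n\ge0}\,(2n+1)^{-d}\sum_{|z|_\infty\le n}\varphi\circ T_z>\eta\Big]\le \frac{C(d)}\eta\,\E[\varphi].
\]
With~\eqref{e.rtail} it gives $\P[\Theta(\lambda,t)>\eta]\le C\eta^{-1}e^{-ct}$. Let $\X_0$ be the smallest integer $n\ge1$ such that
\[
\Theta\big(2^{i+j},\,n+C_1\log(2+|i|)+C_1j\big)\le2^{-(p+1)j}\qquad\mbox{for all }i\in\Z,\ j\in\N .
\]
If $C_1(d,\Lambda,p)$ is large enough, then
\[
\P[\X_0>n]\le Ce^{-cn}\sum_{i\in\Z}(2+|i|)^{-cC_1}\sum_{j\in\N}2^{(p+1)j}e^{-cC_1j}\le Ce^{-cn}.
\]
Hence $\X:=1+c\X_0$ satisfies $\E[\exp(\X)]\le C$ for small enough $c$.

\smallskip
\emph{Step 3.} We conclude. Given $M$, choose $i\in\Z$ with $2^{i-1}<M\le2^i$. The hypothesis of Proposition~\ref{p.CZ}(a) holds with $2^i$ in place of $M$ and with
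\[
H:=\X_0+C_1\log(2+|i|)\le C(\X+\ell(M)).
\]
This gives~\eqref{e.main}. If $\a$ is positively homogeneous, then $\a_M=\a$, and we apply~\eqref{e.main} to $(u/M,\f/M)$ with $1$ in place of $M$.
\end{proof}

We record a consequence of Fubini's theorem: for every ball $B$ of radius at least one,
\begin{equation}\label{e.fub}
\nm{\f}{2}{B}\le C\nm{[\f]}{2}{B}\le C\nm{[\f]}{p}{B}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c.main}]
If $q>p$, insert the bound $(1+t)^p\log^\beta(1+t)\le C(1+t^q)$ into~\eqref{e.main}. If $q=p$, use instead $[\f]\le R^{d/2}\nm{\f}{2}{B_R}\le CR^{d/2}M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.noloss}]
As in~\cite{GNO}, we pass to a Lipschitz envelope of the minimal radius:
\[
h(x):=\sup\big\{r_{2^jM}(y)-|x-y| \,:\, y\in\Rd,\ j\in\N,\ 2^j\le R^d\big\}.
\]
Summing~\eqref{e.rtail} over the unit cubes and over the $O(\log R)$ values of $j$ gives the tail bound. So $h$ is almost surely finite and $1$-Lipschitz, and Proposition~\ref{p.CZ}(b) applies.
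\end{proof}

\section{The Calder\'on-Zygmund argument}\label{s.CZ}

This section is deterministic. We first show that a right-hand side can be added to~\eqref{e.adm} with no change in the exponent.

\begin{lemma}\label{l.local}
Let $\beta$ be admissible, let $r\ge1$, and let $u$ solve~\eqref{e.pde} in $B_{2r}$. Then
\[
\fint_{B_r}[\nabla u]^p\le Cr^{d\beta}\Big(\nm{\nabla u}{2}{B_{2r}}^p+\fint_{B_{2r}}[\f]^p\Big).
\]
\end{lemma}

\begin{proof}
The case $r<5d$ is trivial. Otherwise choose $n\ge0$ with $r/(10d)<2^n\le r/(5d)$. By~\eqref{e.lin} with $w=0$, we have $-\nabla\cdot A\nabla u=\nabla\cdot\f$ for some $A:B_{2r}\to\cC$.

For a dyadic cube $Q$ of side $2^k$, let $B_Q$ be the concentric ball of radius $4d\,2^k$. It is contained in $B_{\hat Q}$, where $\hat Q$ is the parent of $Q$. At most $C$ dyadic cubes of side $2^n$ meet $B_r$. Fix one of them, $Q^*$, and note that $B_{Q^*}\subseteq B_{2r}$. For each dyadic $Q\subseteq Q^*$ of side at least one, let $w_Q\in H^1_0(B_Q)$ solve $-\nabla\cdot A\nabla w_Q=\nabla\cdot\f$. By the energy estimate and~\eqref{e.fub},
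\begin{equation}\label{e.wQ}
\nm{\nabla w_Q}{2}{B_Q}^p\le C\fint_{B_Q}[\f]^p .
\end{equation}
Put $v_Q:=w_{\hat Q}-w_Q$ for $Q\ne Q^*$, and $v_{Q^*}:=u-w_{Q^*}$. Then $\nabla\cdot A\nabla v_Q=0$ in $B_Q$. If $Q\neq Q^*$ has side $2^k$, then~\eqref{e.adm} and~\eqref{e.wQ} give
\[
\int_Q[\nabla v_Q]^p\le C2^{kd\beta}\int_{B_{\hat Q}}[\f]^p .
\]
In the same way,
\[
\int_{Q^*}[\nabla v_{Q^*}]^p\le C2^{nd\beta}J,\qquad J:=r^d\nm{\nabla u}{2}{B_{2r}}^p+\int_{B_{2r}}[\f]^p .
\]
For $x\in Q^*$, let $Q_k(x)$ be the dyadic cube of side $2^k$ containing $x$. In $B_1(x)$ we have
\[
u=w_{Q_0(x)}+\sum_{k=0}^nv_{Q_k(x)} .
\]
The balls $B_Q$ of any one generation have bounded overlap. Thus Minkowski's inequality, with~\eqref{e.wQ} for the first term, yields
\[
\|[\nabla u]\|_{L^p(Q^*)}\le CJ^{1/p}\sum_{k=0}^n2^{kd\beta/p}\le Cr^{d\beta/p}J^{1/p},
\]
since $\beta>0$.
\end{proof}

Next comes the level set estimate. It follows the scheme of~\cite{CP}, with a Vitali covering as in~\cite{AD}, except that each level has its own averaging scale.

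Let $u$ solve~\eqref{e.pde} with $R\ge10$ and $\nm{\nabla u}{2}{B_R}\le1$. Let $h_1\le h_2\le\cdots$ be $1$-Lipschitz functions from $\Rd$ to $[1,\infty)$. Given $N\ge4^d$, set $S_0:=V:=B_{R/2}$ and
\[
G_k:=[\nabla u]^*_{h_k},\qquad S_k:=\{x\in V:G_k(x)>N^k\}\qquad(k\ge1).
\]
The functions $G_k$ and the sets $S_k$ decrease with $k$, and
\begin{equation}\label{e.crude}
G_k\le(R/h_k)^{d/2}\le R^{d/2}.
\end{equation}
For $L\geq0$ we also have
\begin{equation}\label{e.near}
|x-y|\le Lh_k(x)\quad\implies\quad G_k(x)\le(1+L)^{d/2}G_k(y),
\end{equation}
because $B_r(x)\subseteq B_{(1+L)r}(y)$ and $h_k(y)\le(1+L)r$ for every $r\ge h_k(x)$. For $H\ge1$ and $\beta\ge0$, put
\[
\omega_k:=N^{kp}(H+k)^\beta,\qquad\Psi(t):=(1+t)^p\big(H+\log(1+t)\big)^\beta .
\]

\begin{lemma}\label{l.level}
Let $N$ be sufficiently large, depending on $(d,\Lambda,C_0)$. Let $I$ be the set of $k\ge1$ with $N^{k+1}\le R^{d/2}$. For each $k\in I$, let $Z_k$ be a measurable set such that every $x\in V\setminus Z_k$ is $(N^{k+1/2},h_k(x))$-regular. Then
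\[
\sum_{k\ge0}\omega_k|S_k|\le C\int_{B_R}\Psi([\f])+C\sum_{k\in I}\omega_k|Z_k|,
\]
where $C=C(d,\Lambda,p,\beta,N)$.
\end{lemma}

\begin{proof}
Write $F:=[\f]^*_1$, and let $\M$ be the Hardy-Littlewood maximal operator. We will use that $|B_\rho(x)\cap V|\ge c\rho^d$ for $x\in V$ and $\rho\le R$.

\smallskip
\emph{Step 1.} We show that, for $k\in I$ and $\sigma\in(0,1]$,
\begin{equation}\label{e.good}
|S_{k+1}|\le C\sigma^2|S_k|+|\{F>\sigma N^k\}|+|Z_k| .
\end{equation}
Let $W:=(S_{k+1}\cap\{F\le\sigma N^k\})\setminus Z_k$. For $x\in W$, put $r_x:=\dist(x,V\setminus S_k)$, so that $B_{r_x}(x)\cap V\subseteq S_k$. The weak-type bound for $\M$ gives $|S_k|\le C(d)N^{-2}|B_R|$. Hence $r_x\le R/12$ if $N$ is large. Also $r_x\ge h_k(x)$, since otherwise~\eqref{e.near} would give $G_{k+1}(x)\le G_k(x)\le2^{d/2}N^k\le N^{k+1}$.

By the Vitali lemma, there is a disjoint subfamily of the balls $B_{r_x}(x)$ whose fivefold dilates cover $W$. Each ball of the subfamily meets $S_k$ in a fixed fraction of its volume. It therefore suffices to prove, for $x_0\in W$ and $r=r_{x_0}$, that
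\begin{equation}\label{e.oneball}
|W\cap B_{5r}(x_0)|\le C\sigma^2r^d .
\end{equation}

Choose $y\in V\setminus S_k$ with $|y-x_0|\le2r$; then $h_k(y)\le3r$. For $x\in B_{5r}(x_0)$ and $\rho\ge r$ we have $B_\rho(x)\subseteq B_{8\rho}(y)$, and so
\begin{equation}\label{e.large}
\nm{\nabla u}{2}{B_\rho(x)}\le8^{d/2}N^k .
\end{equation}
Let $B:=B_{6r}(x_0)\subseteq B_R$ and let $v\in u+H^1_0(B)$ be $\a$-harmonic. Testing with $u-v$ gives
\begin{equation}\label{e.comp}
\nm{\nabla u-\nabla v}{2}{B}\le\Lambda\nm{\f}{2}{B}\le\Lambda\sigma N^k .
\end{equation}

Now let $x\in W\cap B_{5r}(x_0)$. By~\eqref{e.large} and~\eqref{e.comp}, if $N$ is large,
\[
\nm{\nabla v}{2}{B_r(x)}\le(8^{d/2}+6^{d/2}\Lambda)N^k\le N^{k+1/2}.
\]
Since $x\in S_{k+1}$, there is $\rho\ge h_{k+1}(x)\ge h_k(x)$ with $\nm{\nabla u}{2}{B_\rho(x)}>N^{k+1}$, and $\rho<r$ by~\eqref{e.large}. Since $x\notin Z_k$,
\[
\nm{\nabla v}{2}{B_\rho(x)}\le C_0N^{k+1/2}\le\tfrac12N^{k+1},
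\]
provided $N\ge4C_0^2$. It follows that $\M(|\nabla u-\nabla v|^2\mathbf 1_B)(x)>N^{2k}$. The weak-type bound and~\eqref{e.comp} now give~\eqref{e.oneball}.

\smallskip
\emph{Step 2.} We sum over the levels. By~\eqref{e.crude}, $S_{k+1}$ is empty if $k\ge1$ and $k\notin I$; in particular the sum to be estimated is finite. Multiply~\eqref{e.good} by $\omega_{k+1}\le2^\beta N^p\omega_k$, sum over $k\in I$, and fix $\sigma$ so that $C\sigma^22^\beta N^p\le\frac12$. After absorbing the first term on the right, we obtain
\[
\sum_{k\ge0}\omega_k|S_k|\le CH^\beta|B_R|+C\sum_{k\ge1}\omega_k|\{F>\sigma N^k\}|+C\sum_{k\in I}\omega_k|Z_k| .
\]
As $\f$ vanishes outside $B_R$, Fubini's theorem gives $F^2\le C\M([\f]^2\mathbf 1_{B_R})$. The weak-type bound, applied after truncation, then yields
\[
|\{F>t\}|\le Ct^{-2}\int_{B_R\cap\{[\f]>ct\}}[\f]^2 .
\]
Since $p>2$, we conclude that
\begin{align*}
\sum_{k\ge1}\omega_k|\{F>\sigma N^k\}|
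&\le C\int_{B_R}[\f]^2\sum_{k\ge1:\,N^k\le C[\f]}N^{k(p-2)}(H+k)^\beta\\
&\le C\int_{B_R}\Psi([\f]).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.CZ}]
By scaling we may assume $M=1$. Fix $N=4^n$, with $n\ge d$ an integer large enough for Lemma~\ref{l.level}. Part (b) is that lemma with $h_k=h$, $Z_k=\emptyset$ and $\beta=0$. We turn to (a), allowing $C$ to depend on $C_0$ and $C_1$.

\smallskip
\emph{Step 1.} We estimate the coarse level sets. Take the constant functions
\[
h_k:=\big(H+C_1n(2k+1)\big)^{1/d}.
\]
They satisfy $h_{k+1}\le2h_k$ and $h_k^d\le C(H+k)$. The hypothesis with $j=n(2k+1)$ provides sets $Z_k$ with $|Z_k|\le N^{-(p+1)k}|B_R|$. Thus $\sum_k\omega_k|Z_k|\le CH^\beta|B_R|$, and Lemma~\ref{l.level} gives
\begin{equation}\label{e.sum}
\sum_{k\ge0}\omega_k|S_k|\le C\int_{B_R}\Psi([\f]).
\end{equation}

If $h_1>R/4$, then $R^d\le CH$ and the conclusion follows from Lemma~\ref{l.local} with $r=R/2$. So assume $h_1\le R/4$. If $k\ge2$ and $S_{k-1}\ne\emptyset$, then~\eqref{e.crude} gives $h_k\le2h_{k-1}\le2N^{-2/d}R\le R/4$ as well.

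\smallskip
\emph{Step 2.} We construct a covering. For $k\ge1$, let $\Gamma_k$ be a maximal subset of $S_{k-1}\setminus S_k$ with mutual distances at least $h_k$. The balls $B_{h_k}(x)$, $x\in\Gamma_k$, cover $S_{k-1}\setminus S_k$. The balls $B_{2h_k}(x)$ lie in $B_R$ and have bounded overlap; call their union $U_k$.

For $y\in\Rd$, let $K(y)$ be the first $k\ge1$ with $G_k(y)\le N^k$, so that $S_k=V\cap\{K>k\}$. We claim that
\begin{equation}\label{e.K}
|K-k|\le1\quad\mbox{in }U_k .
\end{equation}
Let $x\in\Gamma_k$ and $|x-y|<2h_k$. By~\eqref{e.near}, $G_{k+1}(y)\le G_k(y)\le3^{d/2}N^k\le N^{k+1}$, so $K(y)\le k+1$. The lower bound is trivial for $k\le2$. For $k\ge3$ we have $|x-y|\le4h_{k-1}$, and so
\[
G_{k-2}(y)\ge G_{k-1}(y)\ge5^{-d/2}G_{k-1}(x)>N^{k-2}.
\]
This proves~\eqref{e.K}. Consequently no point lies in more than three of the sets $U_k$ and, with $S_{-1}:=V$,
\[
|U_k|\le Ch_k^d\,\#\Gamma_k\le C|U_k\cap V|\le C|S_{k-2}| .
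\]

\smallskip
\emph{Step 3.} We descend to the unit scale. For $x\in\Gamma_k$ we have $\nm{\nabla u}{2}{B_{2h_k}(x)}\le N^k$. Apply Lemma~\ref{l.local} in each of these balls. By considering $t\le N^k$ and $t>N^k$ separately, we see that $(H+k)^\beta t^p\le\omega_k+\Psi(t)$. Therefore
\begin{align*}
\int_{S_{k-1}\setminus S_k}[\nabla u]^p
&\le C\omega_k|U_k|+C\int_{U_k}(H+k)^\beta[\f]^p\\
&\le C\omega_k|S_{k-2}|+C\int_{U_k}\Psi([\f]).
\end{align*}
The sets $S_{k-1}\setminus S_k$ partition $V$. Summing over $k$ and using~\eqref{e.sum} proves (a).
\end{proof}

\section{The Lipschitz estimate}\label{s.lip}

For periodic coefficients, integer translates of a solution are solutions, so the De Giorgi-Nash estimate applies to difference quotients. This idea is found in Moser and Struwe~\cite{MS}. We show that for random coefficients a translate of a solution is, with overwhelming probability, \emph{close} to a solution, and that this suffices. The tools are Meyers' estimate and concentration of measure, a pairing which goes back to Naddaf and Spencer~\cite{NS}. In this section, constants depend only on $(d,\Lambda)$.

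We use the following form of concentration for the Hamming distance; see~\cite[Section 2.1]{T}. We recall the proof, to make clear that it needs no assumption on the underlying spaces.

\begin{lemma}\label{l.conc}
Let $\mu$ be a product of $n$ probability measures, and let $k\geq0$. Let $E_1,E_2$ be measurable sets such that each point of $E_1$ differs from each point of $E_2$ in at least $k$ coordinates. Then $\mu(E_1)\mu(E_2)\le\exp(-k^2/n)$.
\end{lemma}

\begin{proof}
Let $t\ge0$. We claim that bounded measurable functions satisfying $F(x)+G(y)\le t\,\#\{i:x_i\ne y_i\}$ for all $x,y$ obey
\[
\int e^F\,d\mu\int e^G\,d\mu\le e^{nt^2/4}.
\]
For $n=1$, put $\tilde F:=\max\{F,\sup F-t\}$. Then $F\le\tilde F$, $G\le-\tilde F$ and $\osc\tilde F\le t$, so Hoeffding's lemma applied to $\pm\tilde F$ gives the claim. For $n>1$, integrate out the first $n-1$ variables, take logarithms, and use the induction hypothesis followed by the case $n=1$. Finally, take $F=tk\mathbf 1_{E_1}$, $G=tk(\mathbf 1_{E_2}-1)$ and $t=2k/n$.
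\end{proof}

With $q_0$ from~\eqref{e.meyers}, set $\kappa:=\frac14-\frac1{2q_0}\in(0,\frac14)$.

\begin{lemma}\label{l.shift}
Let $\ep\in(0,c]$, $r\ge\ep^{-2}$ and $z\in\Zd$. There is an event $\mathcal E(r,\ep,z)$, of probability at least
\[
1-\exp\big(C\ep^{-d-1}-c\,\ep^{d+2}r^d\big),
\]
on which the following holds. For every $\a$-harmonic $v$ in $B_{2r}$ with $\nm{\nabla v}{2}{B_{2r}}\le1$, there is an $\a$-harmonic $w$ in $B_r(-z)$ such that
\[
\nm{w-v(\cdot+z)}{2}{B_r(-z)}\le C\ep^\kappa r .
\]
\end{lemma}

\begin{proof}
Write $\|g\|:=r^{-1}\nm{g}{2}{B_r}$. Let $\cG$ be the set of $g\in W^{1,q_0}(B_r)$ with mean zero and $\nm{\nabla g}{q_0}{B_r}\le C$, where $C$ is the constant in~\eqref{e.meyers}. Let $S(\a,g)$ be the $\a$-harmonic function in $g+H^1_0(B_r)$. It depends measurably on $\a$, being the limit of the usual contraction scheme for strongly monotone operators. By~\eqref{e.meyers},
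\begin{equation}\label{e.Sbound}
\|S(\a,g)\|+\nm{\nabla S(\a,g)}{q_0}{B_r}\le C\qquad(\a\in\Omega,\ g\in\cG).
\end{equation}

Each of the sets $\cG$ and $S(\Omega\times\cG)$ contains an $\ep$-net for $\|\cdot\|$ with at most $\exp(C\ep^{-d-1})$ elements. To see this, extend each function to a cube of side $2r$, replace it by its averages on subcubes of side comparable to $c\ep r$, and round these to multiples of $c\ep r$. By the Poincar\'e inequality the error is at most $\ep/2$, and there are at most $(C\ep^{-1-d/2})^{C\ep^{-d}}$ outcomes.

\smallskip
\emph{Step 1.} We prove two stability estimates. First, if $g\in\cG$ and $\a(\cdot,x)=\a'(\cdot,x)$ for all $x\in B_r\setminus D$, then
\begin{equation}\label{e.stab1}
\|S(\a,g)-S(\a',g)\|\le C\big(|D|/|B_r|\big)^{2\kappa}.
\end{equation}
Indeed, call these functions $u$ and $u'$. Testing both equations with $u-u'$ gives $\|\nabla u-\nabla u'\|_{L^2(B_r)}\le2\Lambda^2\|\nabla u\|_{L^2(D\cap B_r)}$. We conclude by the H\"older and Poincar\'e inequalities and~\eqref{e.Sbound}.

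Second, if $g,g'\in\cG$ and $\|g-g'\|\le\ep$, then
\begin{equation}\label{e.stab2}
\|S(\a,g)-S(\a,g')\|\le C\ep^\kappa .
\end{equation}
Again call these functions $u$ and $u'$. Let $0\le\zeta\le1$ equal $1$ near $\partial B_r$, vanish in $B_{(1-\sqrt\ep)r}$, and satisfy $|\nabla\zeta|\le C/(\sqrt\ep\, r)$. Then $\phi:=\zeta(g-g')$ satisfies $\|\phi\|\le\ep$ and $\nm{\nabla\phi}{2}{B_r}\le C\ep^\kappa+C\sqrt\ep$. Testing with $u-u'-\phi\in H_0^1(B_r)$ gives $\nm{\nabla u-\nabla u'}{2}{B_r}\le C\ep^\kappa$. The Poincar\'e inequality for $u-u'-\phi$ then gives~\eqref{e.stab2}.

\smallskip
\emph{Step 2.} We show that for each $g\in\cG$ there is a deterministic function $\bar u_g$ with
\begin{equation}\label{e.conc}
\P\big[\|S(\a,g)-\bar u_g\|>C\ep^\kappa\big]\le\exp\big(C\ep^{-d-1}-c\,\ep^{d+2}r^d\big).
\end{equation}
Let $L:=\lceil1/\ep\rceil$, and let $Q_1,\dots,Q_n$ be those cubes $y+[0,L-1]^d$, $y\in L\Zd$, which lie in $B_r$. Since $L/r\le2\ep$, they cover all but a fraction $C\ep$ of $B_r$, and $n\ge c(\ep r)^d$. Their mutual distances are at least one, so $\F_{Q_1},\dots,\F_{Q_n}$ are independent by (P2).

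Let $\mu$ be the product measure on $\prod_i(\Omega,\F_{Q_i},\P)$. Let $\Pi(\a^1,\dots,\a^n)\in\Omega$ be the field equal to $\a^i$ for $x\in Q_i$ and to $\xi$ elsewhere. The law of $\Pi$ under $\mu$ is that of $\Pi(\a,\dots,\a)$ under $\P$. By the pigeonhole principle, the net of $S(\Omega\times\cG)$ contains a function $\bar u_g$ such that
\[
E_1:=\{\|S(\Pi,g)-\bar u_g\|\le\ep\}\qquad\mbox{has}\qquad\mu(E_1)\ge\exp(-C\ep^{-d-1}).
\]
Let $E_2:=\{\|S(\Pi,g)-\bar u_g\|>C'\ep^\kappa\}$. If $C'$ is large, then by~\eqref{e.stab1} points of $E_1$ and $E_2$ differ in at least $\ep n$ coordinates. Lemma~\ref{l.conc} gives $\mu(E_2)\le\exp(C\ep^{-d-1}-\ep^2n)$. Finally, $\|S(\a,g)-S(\Pi(\a,\dots,\a),g)\|\le C\ep^\kappa$ by~\eqref{e.stab1}. This proves~\eqref{e.conc}.

\smallskip
\emph{Step 3.} We use stationarity. By (P1), \eqref{e.conc} also holds for $T_{-z}\a$, with the same $\bar u_g$. Let $\mathcal E(r,\ep,z)$ be the event that
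\[
\|S(\a,g)-S(T_{-z}\a,g)\|\le C\ep^\kappa
\]
for all $g$ in the net of $\cG$. A union bound gives the stated probability. On this event, by~\eqref{e.stab2}, the same inequality holds for every $g\in\cG$, with a larger constant.

Given $v$, we may assume that it has mean zero in $B_r$. Then $v\in\cG$ by~\eqref{e.meyers}, and $S(\a,v)=v$. The function $w:=S(T_{-z}\a,v)(\cdot+z)$ is $\a$-harmonic in $B_r(-z)$ and satisfies the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lip}]
By a dyadic number we mean an integer power of two.

\smallskip
\emph{Step 1.} We define the good events. For dyadic $r\ge t$, set
\[
\ep_r:=\ep_0(t/r)^{1/4},\qquad\delta_r:=\ep_r^{\kappa/2},\qquad m_r:=\lceil\delta_rr\rceil .
\]
We fix $\ep_0$ small and then take $t\ge t_0$ with $t_0$ large. Then Lemma~\ref{l.shift} applies with $\ep=\ep_r$, and $m_r\le2\delta_rr\le r/2$. Let $\mathcal E_t$ be the intersection of the events $\mathcal E(r,\ep_r,m_re_i)$ over $1\le i\le d$ and dyadic $r\ge t$. Since $d\ge2$, after enlarging $t_0$ we have
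\[
C\ep_r^{-d-1}-c\,\ep_r^{d+2}r^d\le C\Big(\frac rt\Big)^{\frac{d+1}4}-ct^d\Big(\frac rt\Big)^{\frac{3d-2}4}\le-ct^d\,\frac rt .
\]
Summing over $r$ gives
\begin{equation}\label{e.Et}
\P[\mathcal E_t]\ge1-C\exp(-ct^d).
\end{equation}
In the next two steps $\a\in\mathcal E_t$, the function $v$ is $\a$-harmonic, and
\[
D(\rho):=\nm{\nabla v}{2}{B_\rho},\qquad E(\rho):=\frac1\rho\min_{P\ \rm affine}\nm{v-P}{2}{B_\rho}\le CD(\rho).
\]

\smallskip
\emph{Step 2.} We show that, if $s\ge2t$ is dyadic and $D(s)\le1$, then for $0<\rho\le s$
\begin{equation}\label{e.flat}
E(\rho)\le C\Big(\frac\rho s\Big)^\alpha D(s)+C\Big(\frac s\rho\Big)^{1+\frac d2}\Big(\frac ts\Big)^{\frac\kappa8}.
\end{equation}
Put $r:=s/2$, $m:=m_r$ and $\delta:=\delta_r\le C(t/s)^{\kappa/8}$. If $\rho>r/8$, then $E(\rho)\le CD(s)$. If $\rho<dm$, then $E(\rho)\le C(s/\rho)^{d/2}\le C(s/\rho)^{1+d/2}\delta$. So we may assume that $dm\le\rho\le r/8$.

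Let $w_i$ be given by Lemma~\ref{l.shift} for $z=me_i$. In $B_{r/2}$, define
\[
\psi_i:=\frac{w_i-v}m,\qquad\nabla_i^mv:=\frac{v(\cdot+me_i)-v}m .
\]
Then $\nm{\psi_i-\nabla^m_iv}{2}{B_{r/2}}\le C\delta^2r/m\le C\delta$ and $\nm{\nabla_i^mv}{2}{B_{r/2}}\le CD(s)$. By~\eqref{e.lin}, $\psi_i$ solves a linear equation, so~\eqref{e.DGN} applies to it. With $\xi_i:=\psi_i(0)$, we obtain
\[
\nm{\nabla_i^mv-\xi_i}{2}{B_{2\rho}}\le C\Big(\frac\rho s\Big)^\alpha D(s)+C\Big(\frac s\rho\Big)^{\frac d2}\delta .
\]
Let $\bar v(x):=\fint_{[0,m]^d}v(x+y)\,dy$. Then $\partial_i\bar v(x)$ is the average of $\nabla_i^mv(x+y)$ over the face $\{y_i=0\}$ of $[0,m]^d$. Hence $\nm{\nabla\bar v-\xi}{2}{B_\rho}$ obeys the same bound. Moreover,
\[
\frac1\rho\nm{v-\bar v}{2}{B_\rho}\le\frac{Cm}\rho D(2\rho)\le C\Big(\frac s\rho\Big)^{1+\frac d2}\delta .
\]
The Poincar\'e inequality for $\bar v-\xi\cdot x$ now gives~\eqref{e.flat}.

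\smallskip
\emph{Step 3.} We sum over the scales, in a variant of the Campanato scheme of~\cite{AL1,AS}. Let $2t\le r\le R$ be dyadic, and suppose that $D(s)\le1$ for all dyadic $s\in[r,R]$. Put $\theta:=\kappa/(8(d+2))$. For dyadic $\rho\in[r,R]$, apply~\eqref{e.flat} with $s$ the largest dyadic number not exceeding $\min\{R,\rho(\rho/t)^\theta\}$. The last term of~\eqref{e.flat} is then at most $C(t/\rho)^{\kappa/16}$. If $s<R$, the first term is at most $C(t/\rho)^{\alpha\theta}$. Therefore
\[
E(\rho)\le C(\rho/R)^\alpha D(R)+C(t/\rho)^{\alpha\theta}.
\]
Let $P_\rho$ attain the minimum in $E(\rho)$. Then $|\nabla P_R|\le CD(R)$ and $|\nabla P_{\rho/2}-\nabla P_\rho|\le CE(\rho)$. Summing the geometric series and using the Caccioppoli inequality, we find
\[
D(r/2)\le C\big(E(r)+|\nabla P_r|\big)\le C_2D(R)+C_2(t/r)^{\alpha\theta},
\]
with $C_2\geq1$. The right side is at most one if $D(R)\le1/(2C_2)$ and $r\ge C_3t$, for a suitable $C_3\geq2$. By downward induction, $D(R)\le1/(2C_2)$ therefore implies $D(r)\le1$ for all dyadic $r\in[C_3t,R]$. Rounding the radii, we obtain $c_0>0$ such that, for arbitrary $R$,
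\begin{equation}\label{e.lipdone}
D(R)\le c_0\quad\implies\quad D(r)\le C\quad\mbox{for all }r\in[C_3t,R].
\end{equation}

\smallskip
\emph{Step 4.} We conclude. Set
\[
\cR_\lambda(\a):=C_3\inf\{t\ge t_0\mbox{ dyadic}:\a_{\lambda/c_0}\in\mathcal E_t\}.
\]
The tail bound follows from~\eqref{e.Et}, applied to the law of $\a_{\lambda/c_0}$. The gradient bound is~\eqref{e.lipdone} applied to $c_0v/\lambda$.
\end{proof}

\section{The critical exponent and optimality}\label{s.opt}

The lower bound in Proposition~\ref{p.beta} comes from Meyers' example~\cite{Me}. The planar upper bound comes from Astala's theorem~\cite{Ast}, applied as in Leonetti and Nesi~\cite{LN}.

\begin{proof}[Proof of Proposition~\ref{p.beta}]
\emph{Step 1.} We prove the upper bound. Let $v$ be as in the definition of $\Phi(r)$. By~\eqref{e.DGN}, $[\nabla v]\le Cr^{1-\alpha}$ in $B_r$. Since $\fint_{B_r}[\nabla v]^2\le C$, we get $\Phi(r)\le Cr^{(1-\alpha)(p-2)}$.

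\smallskip
\emph{Step 2.} We prove the lower bound. Let $(\rho,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane. Let $A$ be the symmetric matrix with eigenvalue $\Lambda$ in the radial direction, $\Lambda^{-1}$ in the angular direction, and $1$ in the remaining directions. The function $v=\rho^{1/\Lambda}\cos\vartheta$ belongs to $H^1_{\rm loc}(\Rd)$. It solves $\nabla\cdot A\nabla v=0$ away from $\{\rho=0\}$, and hence everywhere, as this set has zero capacity. We have $\nm{\nabla v}{2}{B_{4r}}\le Cr^{1/\Lambda-1}$, while $[\nabla v]\ge c$ on $\{\rho\le1\}$. This set fills a fraction at least $cr^{-2}$ of $B_r$. Thus $\Phi(r)\ge cr^{p-2-p/\Lambda}$.

\smallskip
\emph{Step 3.} Suppose that $d=2$ and $\cC=\cC_\Lambda^{\rm sym}$. Take $v$ as in Step 1, and rescale $B_{4r}$ to the unit disc, keeping $\nm{\nabla v}{2}{B_1}\le1$. Let $F:=v+i\tilde v$, where $\nabla\tilde v$ is the rotation of $A\nabla v$ by $\pi/2$. Its Jacobian is $J_F=\nabla v\cdot A\nabla v$, and
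\[
|\nabla v|^2+|\nabla\tilde v|^2\le(\Lambda+\Lambda^{-1})J_F .
\]
So $F$ is $\Lambda$-quasiregular. By the Stoilow factorization, $F=g\circ\phi$, where $g$ is holomorphic and $\phi$ is a $\Lambda$-quasiconformal map of $B_1$ onto itself fixing $0$. Mori's H\"older estimate for $\phi^{-1}$ gives $\phi(B_{1/2})\subseteq B_{1-c}$; see~\cite{AIM} for these facts. As $\int_{B_1}|g'|^2=\int_{B_1}J_F\le C$, we have $|g'|\le C$ on $\phi(B_{1/2})$.

Astala's theorem~\cite[Theorem 1.1]{Ast} states that such a map $\phi$ satisfies $|\phi(E)|\le C(\Lambda)|E|^{1/\Lambda}$ for all Borel $E\subseteq B_1$. For $E\subseteq B_{1/2}$ we deduce that $\int_E|\nabla v|^2\le\Lambda\int_{\phi(E)}|g'|^2\le C|E|^{1/\Lambda}$. In the original variables,
\[
\int_E|\nabla v|^2\le Cr^2\big(r^{-2}|E|\big)^{1/\Lambda}\qquad(E\subseteq B_{2r}).
\]
Taking for $E$ a unit ball gives $[\nabla v]\le Cr^{1-1/\Lambda}$ in $B_r$. Averaging over translates of $E\subseteq B_r$ shows that $\int_E[\nabla v]^2$ obeys the displayed bound too. Applied to a level set, this gives
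\[
|B_r\cap\{[\nabla v]>t\}|\le Cr^2t^{-p_*},\qquad p_*:=\frac{2\Lambda}{\Lambda-1}.
\]
Integrate in $t$ up to $Cr^{1-1/\Lambda}$. We find $\Phi(r)\le Cr^{p-2-p/\Lambda}$ if $p>p_*$, and $\Phi(r)\le C\log(2+r)$ if $p\le p_*$.
\end{proof}

It is noted in~\cite{AM} that a random checkerboard contains any given pattern in $B_r$ with probability about $\exp(-Cr^d)$, and that this limits the integrability of the minimal radius. We apply the same principle to a checkerboard whose tiles are cut from near-extremizers of $\Phi$.

\begin{proof}[Proof of Theorem~\ref{t.opt}]
\emph{Step 1.} We construct the linear law. Fix $\beta'\in(\beta,\beta_*)$. Since $\beta'$ is not admissible and $\Phi$ is locally bounded, there are $r_n\ge2^{n+3}$, fields $A_n:\Rd\to\cC$, and mean-zero solutions $v_n$ of $\nabla\cdot A_n\nabla v_n=0$ in $B_{4r_n}$ such that
\begin{equation}\label{e.vn}
\nm{\nabla v_n}{2}{B_{4r_n}}\le1,\qquad\fint_{B_{r_n}}[\nabla v_n]^p\ge r_n^{d\beta'}.
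\end{equation}
Partition $\Rd$ into the cells $d^{-1}(z+[0,1)^d)$, $z\in\Zd$, which have diameter less than one. A \emph{tile} is a pair $(n,Q)$, where $Q$ is one of the at most $Cr_n^d$ cells meeting $B_{4r_n}$. Give the tile $(n,Q)$ a probability proportional to $r_n^{-d-1}$. Since $\sum_nr_n^{-1}\le1$, this probability is at least $cr_n^{-d-1}$.

For each cell, draw a tile $(n,Q)$ independently, and let $A$ on that cell be the translate of $A_n|_Q$. The law of $\a(\xi,x)=A(x)\xi$ satisfies (P1) and (P2). For $y\in\Zd$,
\begin{equation}\label{e.pattern}
\P\big[A=A_n(\cdot-y)\mbox{ in }B_{4r_n}(y)\big]\ge e^{-L_n},\qquad L_n:=Cr_n^d\log r_n .
\end{equation}
All three assertions will follow from the fact that
\begin{equation}\label{e.gap}
r_n^{d\beta'}L_n^{-\beta}\to\infty .
\end{equation}

\smallskip
\emph{Step 2.} We prove (ii). On the event in~\eqref{e.pattern} with $y=0$, \eqref{e.vn} forces $\Y_{4r_n}^p\ge cr_n^{d\beta'}$ almost surely. Hence
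\[
\E\big[\exp\big(\Y_{4r_n}^{p/\beta}\big)\big]\ge\exp\big(cr_n^{d\beta'/\beta}-L_n\big)\to\infty .
\]

\smallskip
\emph{Step 3.} We prove (i). Put $R_n:=e^{L_n}$. The ball $B_{R_n/2}$ contains at least $c(R_n/r_n)^d$ balls $B_{4r_n}(y)$, $y\in\Zd$, no two of which meet the same cell. Since $d\ge2$, this number exceeds $ne^{L_n}$ for large $n$. By the Borel-Cantelli lemma, almost surely for all large $n$, the event in~\eqref{e.pattern} occurs for one of these centers $y$. We drop the index $n$ from $r,R,L$ and $v$.

We first cut off $v$. Let $\zeta\in C_c^\infty(B_{3r})$ equal one in $B_{2r}$, with $|\nabla\zeta|\le C/r$. Then
\[
\nabla\cdot A_n\nabla(\zeta v)=\nabla\cdot(vA_n\nabla\zeta)+b\quad\mbox{in }\Rd,\qquad b:=\nabla\zeta\cdot A_n\nabla v .
\]
By~\eqref{e.DGN}, we have $|v|\le Cr$ in $B_{3r}$, and
\[
\int_{B_\rho(x)}|b|\le C\rho^{d-1}(\rho/r)^\alpha\qquad(x\in\Rd,\ \rho\le r).
\]
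Also $\int|b|\le Cr^{d-1}$. Let $\mathbf g$ be the gradient of the Newtonian potential of $b$, so that $\nabla\cdot\mathbf g=b$. Summing over dyadic annuli gives $|\mathbf g(x)|\le C(1+|x|/r)^{1-d}$. The field $\f:=-vA_n\nabla\zeta-\mathbf g$ obeys the same bound, and $-\nabla\cdot A_n\nabla(\zeta v)=\nabla\cdot\f$. Since $p(d-1)>d$,
\[
\sup\,[\f]\le C,\qquad\int_{\Rd}[\f]^p+\int_{\Rd}|\nabla(\zeta v)|^2\le Cr^d .
\]

Now set $\tau:=(R/r)^{d/p}L^{-\beta/p}$, $u_n:=\tau(\zeta v)(\cdot-y)$ and $\f_n:=\tau\f(\cdot-y)$. These solve~\eqref{e.pde} in $B_R$, because $u_n$ is supported in $B_{4r}(y)$. They satisfy
\[
L^{\beta/p}\big(\nm{\nabla u_n}{2}{B_R}+\nm{[\f_n]}{p}{B_R}\big)\le C,\qquad\log(2+[\f_n])\le CL .
\]
Thus both quantities in (i) are bounded. On the other hand, \eqref{e.vn} gives $\fint_{B_{R/2}}[\nabla u_n]^p\ge cr^{d\beta'}L^{-\beta}$, which diverges by~\eqref{e.gap}.

\smallskip
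\emph{Step 4.} We construct the nonlinear law, by using independent copies $A^{(j)}$, $j\in\Z$, of the field $A$ in different ranges of $|\xi|$. Put $t_j:=j|j|$ and $I_j:=[t_j,t_{j+1})$. These intervals partition $\R$, and $|I_j|=|2j+1|$. Let $T:=\{t_j:j\in\Z\}$. By mollifying $(\dist(\cdot,T)-\frac12)_+$, we obtain a smooth $\psi\ge0$ which vanishes near $T$ and satisfies
\[
\psi\ge\dist(\cdot,T)-1,\qquad|\psi'|+|\psi''|\le C .
\]
For small $\eta\in(0,1)$, let $\chi:=1-e^{-\eta\psi}$. Then $0\le\chi<1$ and $|\chi'|+|\chi''|\le C\eta(1-\chi)$.

Set $\a(0,x):=0$. For $\log|\xi|\in I_j$, write $B:=A^{(j)}(x)-\mathrm{Id}$ and set
\[
\a(\xi,x):=\xi+\chi(\log|\xi|)\,B\xi+\frac12\chi'(\log|\xi|)\,\frac{\xi\cdot B\xi}{|\xi|^2}\,\xi .
\]
This map is continuous in $\xi$ and smooth for $\xi\ne0$, with
\[
D_\xi\a=\chi A^{(j)}+(1-\chi)(\mathrm{Id}+B'),\qquad|B'|\le C\eta .
\]
If $B$ is symmetric, then $\a$ is the $\xi$-gradient of $\frac12|\xi|^2+\frac12\chi(\log|\xi|)\,\xi\cdot B\xi$, so $B'$ is symmetric as well. Since $\Lambda>1$ and $\cC$ is convex, we have $\a\in\Omega$ for small $\eta$. Its law satisfies (P1) and (P2). We also require $2(1+\eta)\le q_0$.

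Let $\log\lambda_j$ be the midpoint of $I_j$. We claim that, for all $e\in\Rd$,
\begin{equation}\label{e.almostlin}
\big|\lambda_j^{-1}\a(\lambda_je,x)-A^{(j)}(x)e\big|\le C\exp(-\eta|j|)\,(1+|e|)^{1+\eta}.
\end{equation}
It suffices to bound the left side, for $e\ne0$, by $C|e|\exp(-\eta|j|+\eta|\log|e||)$. If $\log|\lambda_je|\in I_j$, the left side is at most $C(1-\chi)|e|$, and we use the lower bound for $\psi$. Otherwise the exponential is at least $c$, and the trivial bound $C|e|$ is enough.

\smallskip
\emph{Step 5.} We prove (iii). By~\eqref{e.pattern} and the Borel-Cantelli lemma, almost surely for all large $n$, there is an integer $j\in[e^{2L_n},2e^{2L_n}]$ such that $A^{(j)}=A_n$ in $B_{4r_n}$. Take $R_n:=2r_n$ and, in $B_{R_n}$,
\[
u_n:=\lambda_jv_n,\qquad\f_n:=A_n\nabla u_n-\a(\nabla u_n,x).
\]
These solve~\eqref{e.pde}. By~\eqref{e.almostlin} and~\eqref{e.meyers}, for large $n$,
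\[
\sup\,[\f_n]\le C\|\f_n\|_{L^2(B_{R_n})}\le C\lambda_j\exp(-\eta|j|)\,r_n^{d/2}\le\lambda_j .
\]
By~\eqref{e.vn}, $[\nabla v_n]\ge1$ somewhere in $B_{r_n}$. Hence $cr_n^{-d/2}\lambda_j\le M_n\le C\lambda_j$. Since $\log\lambda_j$ is comparable to $e^{4L_n}$, it follows that $M_n\to\infty$ and $\ell(M_n)\le CL_n$. Therefore
\[
\frac1{\ell(M_n)^{\beta}M_n^p}\fint_{B_{R_n/2}}[\nabla u_n]^p\ge cr_n^{d\beta'}L_n^{-\beta}\to\infty .
\]
Choosing $j\in[-2e^{2L_n},-e^{2L_n}]$ instead gives the same conclusion with $M_n\to0$.
\end{proof}

\end{document}
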